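\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Exact Effective Magnus Force in Josephson Junction Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The transverse force on a slow vortex in an array of two-terminal
Josephson junctions is found exactly. It is fixed by the phase dependence
of the equilibrium number of electrons in a junction and does not depend
on the relaxation time. The cancellation of the Magnus force therefore
survives when the spectral flow is blocked. For planar SNS junctions we
obtain a closed formula, valid for any barrier, temperature and ratio
$\Delta/E_F$, and an optimal upper bound. The residual force is smaller
than the earlier estimate $(\Delta/E_F)^2$ by the ratio of the coherence
length to the lattice constant. For islands of arbitrary shape on a
continuous normal film, a sum rule bounds the mean force with no reference
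to the size of the vortex core.
\end{abstract}

A vortex moving with velocity ${\bf v}_L$ in a uniform paired Fermi liquid
of 2D density $n$ feels the Magnus force $\pi n\,\hat{\bf z}\times{\bf v}_L$
(we put $\hbar=k_B=1$). In classical Josephson junction arrays almost
nothing of this force is seen. Vortices can travel along straight lines
\cite{Zant}, and the measured Hall angle is very small \cite{Review}.

The early explanations tied the force to the offset charges \cite{Fazio},
or to the superconducting density at the position of the vortex
\cite{ZhuTanAo}. Makhlin and Volovik \cite{MV} found another mechanism in
a square array of ballistic SNS junctions. In the eikonal approximation,
the Andreev levels crossing zero during a phase slip carry momentum to the
heat bath. This replaces $n$ by $n-C_0$, where $C_0=hk_F^3/3\pi^2$ and $h$
is the film thickness. They named three sources of a residual force:
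particle-hole asymmetry, $(n-C_0)/n\sim(\Delta/E_F)^2$; inhomogeneity,
$(a/r_c)^2$, where $a$ is the lattice constant and $r_c$ the core size; and
the level spacing $\omega_0$, which gives $(\omega_0\tau)^2$ for a
relaxation time $\tau$, as in bulk superconductors \cite{Kopnin}. On this
estimate the cancellation can be lost when $r_c\sim a$ or
$\omega_0\tau\sim1$.

Later Sonin showed that the force vanishes in the standard particle-hole
symmetric model of an array \cite{Sonin97}. Volovik replied that a force of
relative order $(\Delta/E_F)^2$ must remain \cite{Volovik97}. A continuum
theory of lattice superfluids relates it to the density dependence of the
Josephson coupling \cite{Sonin13}. In a clean gapped lattice superconductor
the Berry phase per cell is fixed by the density up to an unknown integer
\cite{Berg}. We know of no exact microscopic expression for the force in an
array at an arbitrary relaxation rate.

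Here we derive one for arrays of two-terminal junctions,
Eqs.~(\ref{local}) and (\ref{mean}). We evaluate it for the planar
junctions of Ref.~\cite{MV} without the eikonal approximation,
Eq.~(\ref{closed}), and find its largest possible value,
Eq.~(\ref{sharp}). In the Discussion we prove the bound (\ref{general}),
which does not require the junctions to be independent.

Several ideas that we use are known. A force proportional to the density
difference between the core and the bulk is due to Feigel'man et al.\
\cite{FGLV}. Gauge invariance was used to express a Hall response through a
derivative with respect to the chemical potential in Ref.~\cite{AHL}; see
also the theory of moving vortex charge \cite{AA}. The coupling between the
charge and the phase of a single junction is treated in
Ref.~\cite{Charge}.

We consider islands with reference points ${\bf r}_\alpha$ and phases
$\phi_\alpha$, described by
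\begin{equation}
H=H_0+\sum_\alpha\Big(e^{i\phi_\alpha}\int_{{\rm island}\ \alpha}
d^3r\,\Delta({\bf r})\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow
+{\rm h.c.}\Big).
\end{equation}
The term $H_0$ conserves the number of electrons. It contains the kinetic
energy $p^2/2m-\mu$, an arbitrary static potential, density-density
interactions, and a heat bath (for instance, phonons) coupled to the
density. We take $T>0$ and regard $T=0$ as a limit. A vortex at the point
${\bf R}$ is the configuration $\phi_\alpha=\arg({\bf R}-{\bf r}_\alpha)$.
Below, $\nabla$ acts on ${\bf R}$, $\partial_\alpha=\partial/\partial
\phi_\alpha$, and $\rho_\alpha=|{\bf R}-{\bf r}_\alpha|$. The cross product
of two planar vectors means its $z$ component.

The total force conjugate to ${\bf R}$ is
$-\sum_\alpha\langle V_\alpha\rangle\nabla\phi_\alpha$, with
$V_\alpha=\partial_\alpha H$. It includes both the condensate and the
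quasiparticles. To first order in the velocity, the Kubo formula gives
\begin{equation}
\langle V_\alpha\rangle=\partial_\alpha\Omega+
\sum_\beta\eta(V_\alpha,V_\beta)\dot\phi_\beta,\qquad
\eta(A,B)=\lim_{s\to+0}\int_0^\infty dt\,e^{-st}\,(A(t),B).
\end{equation}
Here $\Omega$ is the grand potential, and
$(A,B)=\int_0^{1/T}d\lambda\,\langle e^{\lambda H}\delta A\,
e^{-\lambda H}\delta B\rangle$ is the Kubo--Mori scalar product, with
$\delta A=A-\langle A\rangle$ and norm $\|A\|$. A static perturbation
$\epsilon B$ changes $\langle A\rangle$ by $-\epsilon(A,B)$. The
antisymmetric part of $\eta$ gives the transverse force
\begin{equation}
{\bf F}_\perp=\pi n_{\rm eff}\,\hat{\bf z}\times{\bf v}_L,\qquad
n_{\rm eff}({\bf R})=\frac1{2\pi}\sum_{\alpha,\beta}
\eta(V_\alpha,V_\beta)\,\nabla\phi_\alpha\times\nabla\phi_\beta .
\label{def}
\end{equation}

Let us separate the part of this force that is fixed by gauge invariance.
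Choose functions $\chi_\alpha({\bf r})$ with $\sum_\alpha\chi_\alpha=1$,
such that $\chi_\alpha$ equals 1 on island $\alpha$ and 0 on the other
islands. Put $\hat N_\alpha=\int d^3r\,\chi_\alpha\hat n$ and
$U=\exp(\frac i2\sum_\alpha\phi_\alpha\hat N_\alpha)$. In
$\tilde H=U^\dagger HU$ the pair potential does not depend on the phases,
and the electron momentum is shifted by
$\frac12\sum_\alpha\phi_\alpha\nabla_{\bf r}\chi_\alpha$. Differentiating
$H=U\tilde HU^\dagger$ we find
\begin{equation}
V_\alpha=J_\alpha-\frac12\frac{d\hat N_\alpha}{dt},\qquad
J_\alpha=U(\partial_\alpha\tilde H)U^\dagger
=\frac12\int d^3r\;\hat{\bf j}\cdot\nabla_{\bf r}\chi_\alpha,
\label{continuity}
\end{equation}
where $\hat{\bf j}$ is the particle current. Note that
$\sum_\alpha J_\alpha=0$. Since $\hat N_\alpha$ commutes with $U$, its
equilibrium value $N_\alpha$ can be differentiated in either gauge:
\begin{equation}
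\partial_\beta N_\alpha=-(\hat N_\alpha,V_\beta)=-(\hat N_\alpha,J_\beta).
\label{static}
\end{equation}

We need only one property of the bath. It restores equilibrium, so that
correlation functions containing $\hat N_\alpha$ decay at long times,
however slowly. Integration by parts then gives
$\eta(d\hat N_\alpha/dt,B)=-(\hat N_\alpha,B)$ and
$\eta(A,d\hat N_\alpha/dt)=(A,\hat N_\alpha)$. With
Eqs.~(\ref{continuity}) and (\ref{static}) this yields
\begin{align}
\eta(V_\alpha,V_\beta)&=\eta(J_\alpha,J_\beta)
-\tfrac12\eta(J_\alpha,d\hat N_\beta/dt)
-\tfrac12\eta(d\hat N_\alpha/dt,V_\beta)\nonumber\\
&=\eta(J_\alpha,J_\beta)
+\tfrac12(\partial_\alpha N_\beta-\partial_\beta N_\alpha).
\end{align}
Hence, for any geometry,
\begin{equation}
n_{\rm eff}=\frac1{2\pi}\sum_\alpha\nabla N_\alpha\times\nabla\phi_\alpha
+\frac1{2\pi}\sum_{\alpha,\beta}\eta(J_\alpha,J_\beta)\,
\nabla\phi_\alpha\times\nabla\phi_\beta .
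\label{split}
\end{equation}
All the kinetics is contained in the second term.

Now let the array consist of independent two-terminal junctions. This is
the usual idealization for islands much larger than the coherence length,
and the calculation of Ref.~\cite{MV} also treats each junction separately.
It means that $H$ is a sum of terms for independent subsystems
$\langle\alpha\beta\rangle$. Each subsystem consists of a link, the
adjoining parts of two islands and its own bath. The response is additive,
so Eq.~(\ref{split}) can be applied to each junction.

In one junction $J_\alpha=-J_\beta$. The matrix $\eta(J_\alpha,J_\beta)$ is
then symmetric, and the second term of Eq.~(\ref{split}) vanishes
identically. The populations of the two halves depend only on
$\phi_{\alpha\beta}=\phi_\alpha-\phi_\beta$. Also,
$\nabla\phi_{\alpha\beta}\times\nabla\phi_\alpha=
\nabla\phi_{\alpha\beta}\times\nabla\phi_\beta=
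\nabla\phi_\alpha\times\nabla\phi_\beta$. Only the total equilibrium number
$N_{\alpha\beta}(\phi)$ of electrons in the junction therefore enters:
\begin{equation}
n_{\rm eff}({\bf R})=\frac1{2\pi}\sum_{\langle\alpha\beta\rangle}
N'_{\alpha\beta}(\phi_{\alpha\beta})\,
\nabla\phi_\alpha\times\nabla\phi_\beta .
\label{local}
\end{equation}
This holds for any relaxation time, transparency and temperature, and to
all orders in $\Delta/E_F$ and in the interactions within a junction.

In a periodic array we can average Eq.~(\ref{local}) over a cell of area
$S$. Its terms fall off at least as $R^{-3}$ and have integrable
singularities. The integral of all junctions over one cell thus equals the
integral of the junctions of one cell over the plane. The term
$\langle\alpha\beta\rangle$ is the curl of
$N_{\alpha\beta}\nabla\phi_\alpha/2\pi$, and Stokes' theorem leaves three
contours.

On a large circle $\phi_{\alpha\beta}\to0$ and $\phi_\alpha$ winds once,
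which gives $N_{\alpha\beta}(0)$. On a small circle around
${\bf r}_\alpha$ the phase $\phi_\alpha$ winds once at fixed $\phi_\beta$.
This gives $-\langle N_{\alpha\beta}\rangle_\phi$, where
$\langle\dots\rangle_\phi$ is the uniform average over the phase
difference. A small circle around ${\bf r}_\beta$ gives zero. So
\begin{equation}
\bar n_{\rm eff}=n-C,\qquad
n=\frac1S\sum_{\rm cell}N_{\alpha\beta}(0),\qquad
C=\frac1S\sum_{\rm cell}\langle N_{\alpha\beta}\rangle_\phi .
\label{mean}
\end{equation}
The distant contour produces the full Magnus force. The compensating
density $C$, which takes the place of $C_0$, is the density that the array
would have with random phase differences. The same proof applies if smooth
corrections vanishing at infinity, with gradients $O(R^{-2})$, are added to
the phases $\phi_\alpha({\bf R})$. Since $N=-\partial\Omega/\partial\mu$, a
square array with coupling $-E_J\cos\phi$ has
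$\bar n_{\rm eff}=2a^{-2}\,\partial E_J/\partial\mu$.

Let us evaluate $N(\phi)$ for a planar junction of area $A=ah$, normal to
the $x$ axis. As in Ref.~\cite{MV}, the banks are semi-infinite, the
transverse momentum ${\bf k}_\perp$ is continuous, and the gap profile is
given. The bath is weakly coupled and does not alter equilibrium averages.
We allow any bounded potential $V(x)$ and any profile
$0\le\Delta(x)\le\Delta_0$, with phase 0 for $x<0$ and $\phi$ for $x>0$. At
$\phi=0$ the channel with $\varepsilon=\mu-k_\perp^2/2m$ has the Hamiltonian
\begin{equation}
{\cal H}=\tau_3\Big(-\frac{\partial_x^2}{2m}+V(x)-\varepsilon\Big)
+\tau_1\Delta(x).
\end{equation}
Its Josephson energy, including spin, is a sum over all fermionic Matsubara
frequencies,
\[
f(\phi,\varepsilon)=-T\sum_\omega
\ln\frac{\det(i\omega-{\cal H}_\phi)}{\det(i\omega-{\cal H})} .
\]

On the half-line $x>0$ the equation ${\cal H}\psi=i\omega\psi$ has a unique
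decaying solution for each $\psi(0)$, because $i\omega$ is not in the
spectrum of the Dirichlet problem. Define a $2\times2$ matrix $M$ by
$M\psi(0)=-\tau_3\psi'(0)/2m$. Integration by parts gives, for any decaying
spinor $\zeta$,
\begin{equation}
\zeta^\dagger(0)M\psi(0)=\int_0^\infty dx\,\Big\{
\frac{\zeta'^\dagger\tau_3\psi'}{2m}
+\zeta^\dagger\big[(V-\varepsilon)\tau_3+\Delta\tau_1-i\omega\big]\psi
\Big\}.
\label{green}
\end{equation}
Taking for $\zeta$ the complex conjugate of another solution shows that
$M$ is symmetric. Further, $\tau_2\psi^*$ is a solution together with
$\psi$, so $\tau_2M\tau_2=-M^*$. It follows that
\[
M=\begin{pmatrix}w&b\\ b&-w^*\end{pmatrix},\qquad b\ {\rm real}.
\]
Take $\psi(0)=(1,0)$ and put $p=\int_0^\infty dx\,\psi^\dagger\psi$. The
imaginary part of Eq.~(\ref{green}) for $\zeta=\psi$, and its real parts
for $\zeta=\tau_3\psi$ and $\zeta=\tau_1\psi$, give
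\begin{equation}
{\rm Im}\,w=-\omega p,\qquad
{\rm Re}\,w\ge(\inf V-\varepsilon)p,\qquad
0\le b=\int_0^\infty dx\,\Delta\,\psi^\dagger\psi\le\Delta_0p .
\label{wb}
\end{equation}
The left half-line is treated in the same way after reflection.

We now integrate out the fermions at $x\ne0$. The determinant becomes a
product of two Dirichlet determinants, which do not depend on $\phi$, and
the factor
\[
\det\big(M_L+e^{i\phi\tau_3/2}M_Re^{-i\phi\tau_3/2}\big)
=-|w_L+w_R|^2-|b_L+b_Re^{i\phi}|^2 .
\]
Therefore
\begin{equation}
f=-T\sum_\omega\ln\Big(1-X_\omega\sin^2\frac\phi2\Big),\qquad
X_\omega=\frac{4b_Lb_R}{|w_L+w_R|^2+(b_L+b_R)^2}.
\label{f}
\end{equation}
Put $\delta=\max(\inf V-\varepsilon,0)$. By Eq.~(\ref{wb}),
$|w_L+w_R|^2\ge(\omega^2+\delta^2)(b_L+b_R)^2/\Delta_0^2$. Together with
$4b_Lb_R\le(b_L+b_R)^2$ this gives
\begin{equation}
0\le X_\omega\le\frac{\Delta_0^2}{\Delta_0^2+\omega^2+\delta^2}.
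\label{X}
\end{equation}
Both $f$ and $|\partial_\phi f|$ grow with each $X_\omega$, and
$\partial_\phi f$ has the sign of $\sin\phi$. Replacing $X_\omega$ by
$\Delta_0^2/(\Delta_0^2+\omega^2)$ and summing over $\omega$, we get
\begin{equation}
\begin{split}
0\le f&\le2T\ln\frac{\cosh(\Delta_0/2T)}
{\cosh[\Delta_0\cos(\phi/2)/2T]}
\le\Delta_0\Big(1-\Big|\cos\frac\phi2\Big|\Big),\\
|\partial_\phi f|&\le\frac{\Delta_0}2\Big|\sin\frac\phi2\Big| .
\end{split}
\label{fbound}
\end{equation}
The right-hand sides are those of a ballistic point contact \cite{BvH}.
Representations of the Josephson energy by frequency-dependent
transmissions, and bounds based on them, are developed in
Ref.~\cite{Akhmerov}. We claim no priority for
Eqs.~(\ref{f})--(\ref{fbound}), which serve here as a tool.

The phase-dependent population of a channel is $-\partial_\varepsilon f$.
The density of transverse states is the constant $mA/2\pi$, and
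Eq.~(\ref{X}) shows that $f\to0$ as $\varepsilon\to-\infty$. The sum over
channels is thus the integral of a derivative:
\begin{equation}
N(\phi)-N(0)=-\frac{mA}{2\pi}\int_{-\infty}^\mu d\varepsilon\,
\partial_\varepsilon f=-\frac{mA}{2\pi}f(\phi,\mu).
\label{N}
\end{equation}
Only the normally incident channel remains. The square array has two
junctions per cell, and
$\langle\ln(1-X\sin^2\frac\phi2)\rangle_\phi=2\ln\frac{1+\sqrt{1-X}}2$.
Equations (\ref{mean}) and (\ref{N}) now give
\begin{equation}
\bar n_{\rm eff}=\frac{mh}{\pi a}\langle f(\phi,\mu)\rangle_\phi
=-\frac{2mhT}{\pi a}\sum_\omega\ln\frac{1+\sqrt{1-X_\omega}}2,
\label{closed}
\end{equation}
with $X_\omega$ taken at $\varepsilon=\mu$. From Eq.~(\ref{fbound}),
\begin{equation}
0\le\bar n_{\rm eff}\le\frac{\pi-2}{\pi^2}\,\frac{mh\Delta_0}{a}
=\frac{3(\pi-2)}4\,C_0\Big(\frac{\Delta_0}{E_F}\Big)^2\frac\xi a,
\label{sharp}
\end{equation}
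where $\xi=v_F/\Delta_0$. The residual force never changes sign, whatever
the barrier.

The constant in Eq.~(\ref{sharp}) cannot be lowered. Take a vanishingly
thin normal layer, with $V=0$, $\Delta=\Delta_0$ and $\mu=E_F$. Then
$\psi=e^{-qx}\psi(0)$ with $q^2=2m(-\mu+i\Delta_0\tau_2-i\omega\tau_3)$.
Put $W=(\omega^2+\Delta_0^2)^{1/2}$ and $q_1+iq_2=[2m(-\mu+iW)]^{1/2}$.
We find $2mM=q_1\tau_3+(q_2/W)(\Delta_0\tau_1-i\omega)$, so that
\begin{equation}
X_\omega=\frac{\Delta_0^2}{W^2}\,\frac{q_2^2}{q_1^2+q_2^2}
=\frac{\Delta_0^2}{2W^2}\Big(1+\frac\mu{\sqrt{\mu^2+W^2}}\Big).
\end{equation}
This solves the abrupt junction for every $\Delta_0/E_F$. As
$\Delta_0/E_F\to0$ it saturates Eq.~(\ref{X}). At $T=0$, dominated
convergence then shows that the upper bound in Eq.~(\ref{sharp}) is
attained in this limit.

A real vortex stays in the normal layers, so we also need the force at each
point of its route. We have $\nabla\phi_\alpha\times\nabla\phi_\beta
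=-\sin\phi_{\alpha\beta}/\rho_\alpha\rho_\beta$, and
Eqs.~(\ref{local}) and (\ref{N}) give
\begin{equation}
n_{\rm eff}({\bf R})=\frac{mA}{4\pi^2}\sum_{\langle\alpha\beta\rangle}
\frac{\partial_\phi f(\phi_{\alpha\beta},\mu)\,\sin\phi_{\alpha\beta}}
{\rho_\alpha\rho_\beta}.
\end{equation}
By Eq.~(\ref{fbound}) each numerator lies between 0 and
$\Delta_0\sin^2(\phi_{\alpha\beta}/2)$. By the law of cosines the latter is
at most $\Delta_0a^2/4\rho_\alpha\rho_\beta$. Each island has four
neighbours, so $\sum_{\langle\alpha\beta\rangle}
(\rho_\alpha\rho_\beta)^{-2}\le2\sum_\alpha\rho_\alpha^{-4}$.

Let ${\bf R}$ lie on the midline of a normal layer. A column of islands at
distance $ua$ contributes at most $u^{-4}+\pi/2u^3$ to
$\sum_\alpha(a/\rho_\alpha)^4$, which is the maximum of the summand plus
its integral. The sum over $u=\frac12,\frac32,\dots$ on both sides is
$\pi^4/3+7\pi\zeta(3)<59$. Since $59/8\pi^2<3/4$, everywhere along the
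route
\begin{equation}
0\le n_{\rm eff}({\bf R})\le\frac34\,\frac{mh\Delta_0}a .
\label{route}
\end{equation}

\medskip
{\it Discussion.\/} If the islands lie on a continuous normal film, or if
the crossings of the normal layers are taken into account, the junctions
are not independent. The second term of Eq.~(\ref{split}) then survives as
a nonreciprocal multiterminal response \cite{Virtanen}. We bound it by
combining the Cauchy--Schwarz inequality with the $f$-sum rule, a method
familiar from bounds on Berry curvature in insulators \cite{Onishi}.

Consider an $L\times L$ square array. The islands may have any shapes,
provided each fits in a square of side $a-d$ centred at ${\bf r}_\alpha$.
Disorder and interactions are arbitrary. Three parameters, each a bound
valid at all phases, describe the system. The local 2D density is at most
$n_m$. The eigenvalues of the compressibility matrix
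$(\hat N_\alpha,\hat N_\beta)$ are at most $\kappa=n_ma^2/\varepsilon_c$;
in a metal $\varepsilon_c\sim E_F$. Finally, the current relaxation time
$\tau$ is a constant such that
\begin{equation}
|\eta(A,B)|\le\tau\|A\|\,\|B\|
\label{tau}
\end{equation}
for all real linear combinations $A,B$ of the $J_\alpha$. In the relaxation
time approximation the correlation functions are multiplied by
$e^{-t/\tau}$, and Eq.~(\ref{tau}) holds with the usual $\tau$.

Introduce $J_x=\sum_\alpha J_\alpha\partial_x\phi_\alpha$ and
$P_x=\frac12\sum_\alpha\hat N_\alpha\partial_x\phi_\alpha$, and likewise
$J_y,P_y$, with derivatives taken with respect to ${\bf R}$. By
Eq.~(\ref{static}), Eq.~(\ref{split}) reads
\[
\pi n_{\rm eff}=(P_x,J_y)-(P_y,J_x)
+\tfrac12\big[\eta(J_x,J_y)-\eta(J_y,J_x)\big].
\]
With $G=\|J_x\|^2+\|J_y\|^2$ and $Q=\|P_x\|^2+\|P_y\|^2$ we obtain
\begin{equation}
\pi|n_{\rm eff}|\le\sqrt{GQ}+\tfrac12\tau G .
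\label{CS}
\end{equation}

Take for $\chi_\alpha$ a product of two trapezoidal functions of $x$ and
$y$, with linear ramps of width $d$ between neighbouring squares and no
ramps at the sample edge. By convexity, for any real $c_\alpha$,
\begin{equation}
\frac1{4m}\int d^3r\,\langle\hat n\rangle
\Big|\sum_\alpha c_\alpha\nabla_{\bf r}\chi_\alpha\Big|^2
\le E\sum_{\langle\alpha\beta\rangle}(c_\alpha-c_\beta)^2,\qquad
E=\frac{n_ma}{4md}.
\label{dia}
\end{equation}
The left side is $\sum_{\alpha,\beta}c_\alpha c_\beta\langle\partial_\alpha
\partial_\beta\tilde H\rangle$. The second derivative of $\Omega$ along any
direction is $\langle\partial^2\tilde H\rangle-\|\partial\tilde H\|^2$.
Since $\nabla^2\phi_\alpha=0$, this gives
\begin{equation}
G\le E\sum_{\langle\alpha\beta\rangle}|\nabla\phi_{\alpha\beta}|^2
-\nabla^2\Omega .
\label{G}
\end{equation}
It also gives $\partial_\alpha^2\Omega\le4E$. Applying Taylor's formula
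over the periods $\pm2\pi$ we conclude that
$|\partial_\alpha\Omega|\le4\pi E$.

Now integrate Eq.~(\ref{G}) over the plane, excluding tiny discs of radius
$r=a/2L^2$ around the points ${\bf r}_\alpha$. In complex coordinates,
$|\nabla\phi_{\alpha\beta}|^2$ is the Jacobian of the map
$z\mapsto\ln[(z-z_\alpha)/(z-z_\beta)]$. The image lies in a cylinder of
area $4\pi\ln(1+a/r)$, and there are fewer than $2L^2$ pairs of neighbours.

The Laplacian gives boundary terms. The one at infinity vanishes, because
$\sum_\alpha\partial_\alpha\Omega=0$ and so $\nabla\Omega=O(R^{-2})$. On
the circle around ${\bf r}_\alpha$ the phase $\phi_\alpha$ has no radial
derivative, and all other $\rho_\beta$ exceed $a/2$. The flux through this
circle is therefore at most $2\pi r\cdot4\pi E\cdot2L^2/a=8\pi^2E$.
Altogether
\[
\int d^2R\;G\le8\pi EL^2\Lambda,\qquad\Lambda=\pi+\ln(1+2L^2).
\]

Next, $Q\le\frac\kappa4\sum_\alpha\rho_\alpha^{-2}$. Its integral over the
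sample without the discs is at most
$\frac\pi2\kappa L^2\ln(\sqrt2La/r)\le\frac{3\pi}4\kappa L^2\Lambda$. We
integrate Eq.~(\ref{CS}) over this region, use $G\ge0$, and apply the
Cauchy--Schwarz inequality once more. The result is
\begin{equation}
\frac1{L^2a^2}\int d^2R\,|n_{\rm eff}|\le
n_m\Lambda\Big(\omega_0\tau+\sqrt{\frac{3\omega_0}{2\varepsilon_c}}\Big),
\qquad\omega_0=\frac1{mad}.
\label{general}
\end{equation}
Here $\omega_0$ is of the order of the 2D level spacing of a normal region
of area $ad$. For $d\sim a$ the square root is of order $1/k_Fa$.

For independent junctions the same estimates give a bound free of $\tau$
and $\Lambda$, for any shape, disorder and interaction. Let $\kappa$ now
bound $\|\hat N\|^2$ for one junction. Then $|N'|\le\kappa^{1/2}\|J\|$,
while $\|J\|^2\le E-\Omega''$ has a phase average of at most $E$. Since
$\langle N\rangle_\phi-N(0)=\frac1{2\pi}\int_0^{2\pi}(\pi-\phi)N'd\phi$,
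we have $|\langle N\rangle_\phi-N(0)|\le\pi(\kappa E/3)^{1/2}$. For the
square array this means
\begin{equation}
|\bar n_{\rm eff}|\le\pi n_m\sqrt{\omega_0/3\varepsilon_c}.
\label{anyjunction}
\end{equation}

We can now reassess the three sources of a residual force named in
Ref.~\cite{MV}.

(1) Particle-hole asymmetry does leave a force, but only through the
phase-dependent part of $N$. The bulk term of relative order
$(\Delta/E_F)^2$ \cite{MV,Volovik97} is a constant in $N_\alpha$ and drops
out of Eq.~(\ref{split}). It can give an Aharonov--Casher phase around an
island, but no force on a vortex outside it. What remains is smaller by the
factor $\xi/a$, Eqs.~(\ref{sharp}) and (\ref{route}). Sonin's zero
\cite{Sonin97} is the case $N'=0$. Our result is linear in $E_J$, whereas
the continuum expression of Ref.~\cite{Sonin13} is quadratic.

(2) Inhomogeneity does not spoil the cancellation of the area-averaged
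force. The core size does not enter Eq.~(\ref{general}). For
$\Lambda\omega_0\tau\ll1$ and $\Lambda^2\omega_0\ll\varepsilon_c$ this force
is small also in the intermediate regime $r_c\sim a$, which
Ref.~\cite{MV} left open.

(3) The level spacing has no effect through $\omega_0\tau$ in an array of
two-terminal junctions. Equations (\ref{mean}), (\ref{sharp}) and
(\ref{anyjunction}) hold for arbitrarily slow relaxation. They also hold
when backscattering opens a gap at $\phi=\pi$ and no level crosses zero, so
they cover tunnel junctions as well. Kinetics can restore the Magnus force
only through coupling among three or more islands.

All these results are for linear response and for a vortex described by the
island phases. The explicit formulas (\ref{closed})--(\ref{route}) take the
gap profile as given and neglect Coulomb screening. For a continuous film
with $\omega_0\tau\gg1$, Eq.~(\ref{general}) shows no cancellation, and the
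multiterminal term in that regime is not determined here.

\end{document}
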